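# SOP₂ implies SOP₃ by compactness alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mutchnik proved that SOP₂ implies SOP₃ at the level of hereditary classes defined by finitely many forbidden weak substructures. Chernikov then proved the implication for all theories, using treetop indiscernibles. We give a one-page proof of the general implication, and hence of Mutchnik's theorem. It is a single induction and uses only compactness, with no indiscernibles and no Ramsey theorem. A separate section applies the same method to reprove two other theorems of Mutchnik: SOP₁ implies SOP₂, and NSOP₂ implies $\mathrm{NSOP}_r$ for every real $r>2$.

## 1. Introduction

We work in a sufficiently saturated model of a complete theory $T$. Tuples are finite, and "definable" allows parameters. For binary sequences, $\eta\trianglelefteq\nu$ means that $\eta$ is an initial segment of $\nu$, the strict version is $\vartriangleleft$, and juxtaposition is concatenation. The following definitions are from [S] and [DS].

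- A formula $\varphi(x,y)$ has **SOP₂** if there are $(b_\eta)_{\eta\in2^{<\omega}}$ such that $\{\varphi(x,b_\eta):\eta\vartriangleleft\sigma\}$ is consistent for every $\sigma\in2^\omega$, while $\varphi(x,b_\eta)\wedge\varphi(x,b_\nu)$ is inconsistent for incomparable $\eta,\nu$.
- **SOP₁** has the same consistency condition, but requires only that $\varphi(x,b_{\eta1})\wedge\varphi(x,b_\nu)$ be inconsistent when $\eta0\trianglelefteq\nu$.
- A formula $R(z,z')$ has **SOP₃** if it has an infinite chain, meaning $(e_i)_{i<\omega}$ with $R(e_i,e_j)$ for all $i<j$, but $R(z_0,z_1)\wedge R(z_1,z_2)\wedge R(z_2,z_0)$ is inconsistent.

The theory has one of these properties if some formula does, and the prefix N denotes negation. Allowing parameters changes nothing. For SOP₂, append them to each $b_\eta$. For SOP₃, replace $R(z,z';p)$ by the relation $R(z,z';w)\wedge w=w'$ between $zw$ and $z'w'$.

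### Previous results

Džamonja and Shelah [DS] asked whether SOP₂ implies SOP₃. The principal theorem of Mutchnik's paper [M2] is the following partial answer. A weak embedding is an injection preserving the relations, but not necessarily their negations. The age of a structure is the class of its finite substructures.

**Theorem M** ([M2, Theorems 1.8 and 5.5]). *Let $\mathcal H$ be a hereditary class defined by a finite family of forbidden weakly embedded substructures. If every theory whose models have age $\mathcal H$ has SOP₂, then every theory whose models have age $\mathcal H$ has SOP₃.*

The proof in [M2] uses model companions, coheirs with controlled algebraic closures, and three stages of cycle removal.

The simplest earlier proof that I know is Chernikov's [C]. He shows that SOP₂ implies SOP₃ in every theory, which gives Theorem M at once. His argument has three steps.

1. Extract a treetop indiscernible witness to SOP₂, using Kaplan, Ramsey and Simon [KRS, Lemmas 3.8 and 7.9]. This rests on the Ramsey-theoretic modeling theorems for trees [TT, KKS] and on a correction supplied in [C, Remark 2.7].
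2. Check that certain configurations in the index tree have the same quantifier-free type.
3. Obtain SOP₃ in each of two cases, according to whether certain partial types are consistent.

### What is new

**Theorem A.** *If $\varphi(x,y)$ has SOP₂, then $T$ has SOP₃. Moreover, SOP₃ is witnessed by a finite conjunction of instances of*
$$\varphi(x,y)\qquad\text{and}\qquad\neg\exists x\,\bigl(\varphi(x,y)\wedge\varphi(x,y')\bigr),$$
*whose arguments are variables or parameters.*

The first sentence is Chernikov's theorem. The contribution here is its proof, which is entirely contained in Section 2. The two configurations we use correspond to Chernikov's two cases. The new idea is to connect them by an induction over all definable sets that contain an SOP₂ tree. This removes the modeling theorem, the type computation and the case distinction.

The second sentence is a by-product. Our witness is universal in $\varphi$, whereas the witnesses written in [C] have a further quantifier alternation. Day and Mutchnik [DM] had shown that in countably categorical theories the implication, if true, has a witness that is $\exists\forall$ in $\varphi$.

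Section 3 is not needed for Theorem A or Theorem M. It gives self-contained proofs that SOP₁ implies SOP₂ [M1] and that NSOP₂ implies $\mathrm{NSOP}_r$ for real $r>2$ [M2, Theorem 1.5]. The original proof of the first uses canonical coheirs and Conant-independence. The original proof of the second uses the first, together with the independence theorem of Kaplan and Ramsey [KR].

## 2. Proof of Theorems A and M

We use NSOP₃ only through the following standard diagonal argument; compare [Ma] and [C, Lemma 2.3].

**Lemma 1.** *Suppose $T$ is NSOP₃. Let $\alpha,\beta,\gamma$ be definable relations, and suppose that $(u_i,v_i,w_i)_{i<\omega}$ satisfies*
$$\alpha(u_i,v_j)\wedge\beta(v_i,w_j)\wedge\gamma(w_i,u_j)\qquad\text{for all }i<j.$$
*Then there are $u,v,w$ with $\alpha(u,v)\wedge\beta(v,w)\wedge\gamma(w,u)$.*

*Proof.* The relation $R(uvw,u'v'w'):=\alpha(u,v')\wedge\beta(v,w')\wedge\gamma(w,u')$ has an infinite chain, so it has a 3-cycle. Take $u$ from the first triple of the cycle, $v$ from the second, and $w$ from the third. ∎

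Fix $\varphi(x,y)$ with SOP₂. Call $x$-tuples *points* and $y$-tuples *blocks*. Write $a\in b$ for $\varphi(a,b)$. Write $b\perp c$, and call $b,c$ *disjoint*, if no point lies in both.

A **tree** is a family of point–block pairs $(a_\eta,b_\eta)_{\eta\in2^{<\omega}}$ such that
$$a_\nu\in b_\eta\ \text{ if }\eta\trianglelefteq\nu,\qquad b_\eta\perp b_\nu\ \text{ if }\eta,\nu\text{ are incomparable}.$$
An **$n$-tree** is defined in the same way, with index set $2^{\le n}$. A definable set of pairs is **large** if it contains all the pairs of some tree. The set of all pairs is large: take the $b_\eta$ from SOP₂, and let $a_\eta$ realize a branch through $\eta$.

A **$k$-ladder** is a sequence $L=(a_l,b_l,c_l)_{l<k}$ of points $a_l$ and blocks $b_l,c_l$ such that
$$a_l\in c_m,\qquad c_l\perp b_m,\qquad a_m\in b_l\qquad\text{for all }l<m<k.\tag{1}$$
It *lies in* a set $D$ of pairs if every $(a_l,b_l)$ belongs to $D$. Put
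$$D[L]=\{(a,b)\in D:\ a\in b_l\text{ and }c_l\perp b\text{ for all }l<k\}.$$

**Lemma 2.** *Suppose $T$ is NSOP₃. For every $k$ and every large $D$, there is a $k$-ladder $L$ in $D$ such that $D[L]$ is large.*

*Proof.* We use induction on $k$, for all large $D$ at once. For $k=0$, take the empty ladder.

Assume the statement for $k$, and let $D$ be large. By compactness, it suffices to find, for each $n$, a $(k+1)$-ladder $L'$ in $D$ such that $D[L']$ contains an $n$-tree. Fix $n$.

We define large sets $D=D_0\supseteq D_1\supseteq\cdots$. Given $D_i$, the induction hypothesis provides a $k$-ladder $L_i$ in $D_i$ and a tree $(a_\eta,b_\eta)_\eta$ in $D_i[L_i]$. From the left half of this tree take the $n$-tree $Y_i=(a_{0\eta},b_{0\eta})_{\eta\in2^{\le n}}$. From the right half take the block $d_i=b_{\langle1\rangle}$. Put
$$D_{i+1}=\{(a,b)\in D_i[L_i]:\ a\in d_i\text{, and }b\text{ is disjoint from every block of }Y_i\}.$$
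This set is definable because $Y_i$ is finite. It is large because it contains the right half $(a_{1\eta},b_{1\eta})_\eta$.

Let $i<j$. Then $L_j$, $Y_j$ and the pair from which $d_j$ was taken all lie in $D_j\subseteq D_{i+1}$. Hence:

- $\alpha(L_i,Y_j)$: $L_i$ is a $k$-ladder in $D$, and $Y_j$ is an $n$-tree in $D[L_i]$.
- $\beta(Y_i,d_j)$: every block of $Y_i$ is disjoint from $d_j$.
- $\gamma(d_i,L_j)$: $d_i$ contains every point of $L_j$.

The relations $\alpha,\beta,\gamma$ are definable and do not depend on $i,j$. So Lemma 1 gives a $k$-ladder $L$ in $D$, an $n$-tree $Y$ in $D[L]$, and a block $c$ that is disjoint from every block of $Y$ and contains every point of $L$.

Let $(a,b)$ be the root of $Y$, and let $L'$ be $L$ followed by $(a,b,c)$. Since $(a,b)\in D[L]$ and $c$ contains every point of $L$, this is a $(k+1)$-ladder in $D$. Every pair $(a',b')$ of $Y$ lies in $D[L]$ and satisfies $a'\in b$ and $c\perp b'$. Thus $Y$ lies in $D[L']$. ∎

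**Proof of Theorem A.** Suppose $T$ is NSOP₃. By Lemma 2 and compactness, there is an infinite sequence $(a_l,b_l,c_l)_{l<\omega}$ satisfying the relations in (1) for all $l<m$. Apply Lemma 1 to these three relations, with $(u_l,v_l,w_l)=(a_l,c_l,b_l)$. We obtain $a,c,b$ with $a\in c$, $c\perp b$ and $a\in b$. This contradicts the definition of $\perp$.

For the second assertion, call a finite conjunction of instances of $\in$ and $\perp$ *basic*. The set of all pairs is defined by the empty conjunction. If $D$ is basic in Lemma 2, then so are every $D_i$ and the relations $\alpha,\beta,\gamma$. We may therefore run the induction over basic large sets only. The relation $R$ in Lemma 1 is then always basic, so the contradiction needs only the assumption that no basic formula has SOP₃. ∎

**Proof of Theorem M.** Apply Theorem A to each theory whose models have age $\mathcal H$. ∎

## 3. The same method for SOP₁ and for real $r>2$

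Fix definable binary relations $E_0,E_1$ on tuples of some fixed sort, and call these tuples *elements*. In this section a **tree** is a family of elements $(t_\eta)_{\eta\in2^{<\omega}}$ such that
$$E_\varepsilon(t_\eta,t_\nu)\qquad\text{whenever }\varepsilon\in\{0,1\}\text{ and }\eta\varepsilon\trianglelefteq\nu.$$
As before, an **$n$-tree** has index set $2^{\le n}$, and a **large** set is a definable set containing a tree.

**Theorem B.** *Suppose $T$ is NSOP₂ and a tree exists. For every $k$ and every $f:\{(i,j):i<j<k\}\to\{0,1\}$, there are elements $t_0,\dots,t_{k-1}$ with $E_{f(i,j)}(t_i,t_j)$ for all $i<j<k$.*

We first derive the two applications.

**Corollary 3** ([M1]). *SOP₁ implies SOP₂.*

*Proof.* Let $\varphi$ and $(b_\eta)$ witness SOP₁, and use $\in$ and $\perp$ as in Section 2. Take point–block pairs as elements. Let $E_0((a,b),(a',b'))$ mean $b\perp b'$, and let $E_1((a,b),(a',b'))$ mean $a'\in b$. Choose $a_\eta$ realizing a branch through $\eta$. Then $t_\eta=(a_\eta,b_{\eta1})$ is a tree.

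If $T$ were NSOP₂, Theorem B with $f(0,1)=0$ and $f(0,2)=f(1,2)=1$ would give a point lying in two disjoint blocks. ∎

For real $r>2$, the property $\mathrm{NSOP}_r$ of [M2] says the following. For every definable $R$ with an infinite chain, there are $(a_\theta)_{\theta\in S^1}$ such that $R(a_\theta,a_\psi)$ whenever the counterclockwise angle from $\theta$ to $\psi$ lies in $(0,2\pi/r]$.

**Corollary 4** ([M2, Theorem 1.5]). *NSOP₂ implies $\mathrm{NSOP}_r$ for every real $r>2$.*

*Proof.* Let $R$ have an infinite chain. Order $2^{<\omega}$ linearly so that each $\eta$ follows all extensions of $\eta0$ and precedes all extensions of $\eta1$. By compactness, $R$ has a chain indexed by this order. This chain is a tree for $E_0(t,t'):=R(t',t)$ and $E_1(t,t'):=R(t,t')$.

By Theorem B, every finite directed graph without loops or 2-cycles maps homomorphically into $R$. Since $r>2$, the required graph on $S^1$ has no loops or 2-cycles. Compactness finishes the proof. ∎

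### Splitters

Assume from now on that $T$ is NSOP₂. Say that $\eta$ is *left of* $\nu$ if $\rho0\trianglelefteq\eta$ and $\rho1\trianglelefteq\nu$ for some $\rho$. Compactness gives the following finite form of NSOP₂.

> **(F)** For each uniformly definable family of sets $X(p)$, there is a bound on those $h$ for which some $(p_\eta)_{\eta\in2^{<h}}$ satisfies both $\bigcap_{\eta\vartriangleleft\sigma}X(p_\eta)\ne\emptyset$ for all $\sigma\in2^h$, and $X(p_\eta)\cap X(p_\nu)=\emptyset$ whenever $\eta$ is left of $\nu$.

For a tuple $u$ of elements, write $u\subseteq D$ if all its entries lie in $D$. Let $U$ be a definable set of such tuples. Equip it with a nonempty finite list of uniformly definable sets of elements $F_i(u)$, called its *outputs*. Say that $u\in U$ **splits** $D$ if $u\subseteq D$ and every $D\cap F_i(u)$ is large. Call $U$ a **splitter** if every large set is split by some member of $U$.

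For example, the set of all elements $v$, with the two outputs $\{t:E_\varepsilon(v,t)\}$, is a splitter, because the root of a tree in $D$ splits $D$.

In the next two lemmas, $U$ and $V$ are arbitrary splitters, with outputs $F_i$ and $G_j$. For $\kappa=(i,j)$, put $H_\kappa(u,v)=F_i(u)\cap G_j(v)$. Once a large $D$ and an integer $n$ are fixed, $X_\kappa(u,v)$ denotes the set of $n$-trees in $D\cap H_\kappa(u,v)$. These sets are uniformly definable, and
$$X_\kappa(u,v)\cap X_\kappa(u',v')\subseteq X_\kappa(u,v').\tag{2}$$

The use of dense sets and an ultrafilter in the next proof is in the spirit of Hanson [H].

**Lemma 5.** *$U\times V$, with outputs $H_\kappa$, is a splitter.*

*Proof.* Suppose a large $D$ is split by no pair. Let $U_D$ and $V_D$ consist of the members of $U$ and $V$ with entries in $D$. By compactness, there is $n$ such that each $(u,v)\in U_D\times V_D$ has $X_\kappa(u,v)=\emptyset$ for some $\kappa$. Choose one such $\kappa$ and call it the *colour* of $(u,v)$.

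An arbitrary subset $A$ of $U_D$, or of $V_D$, is *dense in* a large $C\subseteq D$ if every large subset of $C$ is split by a member of $A$. Density passes to large subsets of $C$. Moreover:

> **(P)** If a finite union is dense in $C$, then one of its terms is dense in some large subset of $C$.

It suffices to check this for a union $A\cup A'$. If $A$ is not dense in $C$, some large $C'\subseteq C$ is split by no member of $A$. A tuple that splits a large subset of $C'$ also splits $C'$. So $A'$ is dense in $C'$, proving (P).

A *condition* is a triple $p=(C,A,B)$ with $C\subseteq D$ large and with $A\subseteq U_D$ and $B\subseteq V_D$ dense in $C$. For example, $(D,U_D,V_D)$ is a condition. A *$\kappa$-array of height $h$ in $p$* is a family $(u_\eta,v_\eta)_{\eta\in2^{<h}}$ in $A\times B$ such that:

- (a) $C\cap\bigcap_{\eta\vartriangleleft\sigma}H_\kappa(u_\eta,v_\eta)$ is large for every $\sigma\in2^h$;
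- (b) $(u_\eta,v_\nu)$ has colour $\kappa$ whenever $\eta$ is left of $\nu$.

The empty family is an array of height $0$. By (a), (b) and (2), the sets $X_\kappa(u_\eta,v_\eta)$ form a configuration as in (F). So there is a greatest height $h_\kappa(p)$.

Choose $p=(C,A,B)$ minimizing $\sum_\kappa h_\kappa(p)$. Shrinking the components of a condition cannot increase any $h_\kappa$. Hence every condition contained componentwise in $p$ has the same values $h_\kappa$ as $p$.

Treat the finitely many colours in turn, using the density of $A$ and then of $B$ for each. This gives $u^\kappa\in A$ and $v^\kappa\in B$ such that
$$C'=C\cap\bigcap_\kappa H_\kappa(u^\kappa,v^\kappa)$$
is large. By (P), the subsets of $B$ that are dense in no large subset of $C'$ form a proper ideal. Let $\mathcal U$ be an ultrafilter on $B$ disjoint from this ideal. Each $u\in A$ has a colour $\kappa(u)$ such that
$$B_u=\{v\in B:(u,v)\text{ has colour }\kappa(u)\}\in\mathcal U.$$
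By (P), there is a colour $\kappa$ such that $A_0=\{u\in A:\kappa(u)=\kappa\}$ is dense in some large $C_0\subseteq C'$.

Put $h=h_\kappa(p)$, and take a $\kappa$-array of height $h$ in $(C_0,A_0,B)$. Let $B_1$ be the intersection of $B$ with the sets $B_u$ for the finitely many $u$ in this array. Then $B_1\in\mathcal U$, so $B_1$ is dense in some large $C_1\subseteq C'$. Take a second $\kappa$-array of height $h$ in $(C_1,A,B_1)$.

Use these two arrays as the left and right halves of a family with root $(u^\kappa,v^\kappa)$. This family satisfies (a) because $C_0,C_1\subseteq C'$. It satisfies (b) by the choice of $A_0$ and $B_1$. So it is a $\kappa$-array of height $h+1$ in $p$, a contradiction. ∎

**Lemma 6.** *Let $F_*$ be one of the outputs of $U$. Then $\{(u,v)\in U\times V:v\subseteq F_*(u)\}$, with outputs $H_\kappa$, is a splitter.*

*Proof.* Let $S_h$ be the set of families $s=(u_\eta,v_\eta)_{\eta\in2^{<h}}$ in $U\times V$ such that $v_\nu\subseteq F_*(u_\eta)$ whenever $\eta$ is left of $\nu$. Give $S_h$ the outputs
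$$P(s)=\bigcap_{\eta\in2^{<h}}F_*(u_\eta),\qquad Q_{\sigma,\kappa}(s)=\bigcap_{\eta\vartriangleleft\sigma}H_\kappa(u_\eta,v_\eta)\quad(\sigma\in2^h).$$

We show by induction that $S_h$ is a splitter. For $h=0$, the empty family splits every large set. Suppose $S_h$ is a splitter. The pairs $(s,s')\in S_h^2$ with $s'\subseteq P(s)$ form a splitter with outputs
$$P(s)\cap P(s'),\qquad Q_{\sigma,\kappa}(s),\qquad Q_{\sigma,\kappa}(s').$$
Indeed, given a large $D$, first split $D$ by $s$, and then split $D\cap P(s)$ by $s'$.

By Lemma 5, applied twice, the product of this splitter with $U\times V$ is a splitter. Read a member of the product as a family with left half $s$, right half $s'$ and root $(u,v)$. This family belongs to $S_{h+1}$, and each of its outputs in $S_{h+1}$ contains one of its outputs in the product. So $S_{h+1}$ is a splitter.

Now fix a large $D$ and an integer $n$, and put $X(u,v)=\prod_\kappa X_\kappa(u,v)$. Take $h$ above the bound in (F) for this family, and take $s\in S_h$ splitting $D$. Every $D\cap Q_{\sigma,\kappa}(s)$ is large, so the sets $X(u_\eta,v_\eta)$ have a common member along each branch. By (F), there is $\eta$ left of $\nu$ with
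$$X(u_\eta,v_\eta)\cap X(u_\nu,v_\nu)\ne\emptyset.$$
By (2), every $X_\kappa(u_\eta,v_\nu)$ is nonempty. Also $u_\eta,v_\nu\subseteq D$ and $v_\nu\subseteq F_*(u_\eta)$. Since $n$ was arbitrary, compactness gives a pair of the required kind that splits $D$. ∎

**Proof of Theorem B.** For $m\le k$, let $U_m$ be the set of tuples $(t_0,\dots,t_{m-1})$ with $E_{f(i,j)}(t_i,t_j)$ for all $i<j<m$. Give it the outputs
$$F_\sigma=\{t:E_{\sigma(i)}(t_i,t)\text{ for all }i<m\}\qquad(\sigma\in2^m).$$
The set $U_0$ is trivially a splitter. Suppose $U_m$ is a splitter and $m<k$. Apply Lemma 6 with $U=U_m$, with $V$ the splitter of single elements, and with $F_*=F_\sigma$ for $\sigma(i)=f(i,m)$. It shows that $U_{m+1}$ is a splitter.

Thus $U_k$ is a splitter. Since a large set exists, $U_k$ is nonempty. ∎
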